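\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\vertiii}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1\right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
\newcommand{\rem}{\mathrm{rem}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\E}{\mathbb E}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assump}{Assumption}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\allowdisplaybreaks

\title{Confidence intervals from the graphical Lasso\\ without irrepresentability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the de-sparsified graphical Lasso without the irrepresentability condition. For sub-Gaussian observations, bounded eigenvalues and row sparsity $o(\sqrt n/\log p)$, its entries are asymptotically normal outside a vanishing fraction of the rows and columns, also when $p\gg n$. We bound the number of exceptional rows, show that the bound is attained, and give local conditions which exclude exceptions. In general they cannot be excluded. For every $\varepsilon>0$ there are well-conditioned Gaussian models of bounded degree, with irrepresentability constant at most $1+\varepsilon$, in which asymptotic normality fails once $p\ge n^{1/2+\varepsilon}$ and the graphical Lasso is inconsistent once $p\ge n^{1+\varepsilon}$. This answers a question of Jankov\'a and van de Geer.
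\end{abstract}

\noindent\textit{MSC:} 62J07, 62F12.\quad
\textit{Keywords:} confidence intervals, graphical Lasso, irrepresentability, precision matrix, sparsity.

\section{Introduction}

The graphical Lasso \cite{yuan,glasso} is the standard likelihood-based estimator of a sparse inverse covariance matrix. Its penalty causes a bias, which must be removed before one can build confidence intervals. Jankov\'a and van de Geer \cite{JvdG15} did this by a one-step correction, following \cite{zhang,vdg14}, and proved asymptotic normality under an irrepresentability condition. They asked whether that condition is needed for the underlying oracle rates \cite[Remark 4]{JvdG15}. We show that it is not needed for almost all entries, and that for the remaining ones it cannot even be relaxed.

Let $X_1,\dots,X_n$ be independent copies of a centred vector $X=(X^1,\dots,X^p)$ with covariance matrix $\Sigma^*$ and precision matrix $\Theta^*=(\Sigma^*)^{-1}$. With $\hat\Sigma=n^{-1}\sum_kX_kX_k^T$, the graphical Lasso and its de-sparsified version are
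\[
\hat\Theta=\arg\min_{\Theta\succ0}\Big\{\mathrm{tr}(\hat\Sigma\Theta)-\log\det\Theta+\lambda\sum_{i\ne j}|\Theta_{ij}|\Big\},
\qquad \hat T=2\hat\Theta-\hat\Theta\hat\Sigma\hat\Theta .
\]
Let $S$ be the support of $\Theta^*$, including the diagonal, and put
\[
S_i=\{k:\Theta^*_{ki}\neq0\},\qquad d_i=|S_i|,\qquad d=\max_id_i,\qquad s=|S|=\sum_id_i .
\]

\subsection{Overview of related work}

The main theorem of \cite{JvdG15} builds on the rates of \cite{ravikumar}. It assumes irrepresentability and involves two further norms $\kappa_{\Sigma^*}$ and $\kappa_{\Gamma^*}$, recalled below. When these are bounded, it requires $d=o(\sqrt n/\log p)$ if $X$ is a sub-Gaussian vector, and $d^{3/2}=o(\sqrt n/\log p)$ if only its coordinates are sub-Gaussian.

Without irrepresentability, the best results we know extend the Frobenius norm analysis of \cite{rothman}. Theorems 3 and 4 of \cite{JvdG18} give asymptotic normality when $s\sqrt d=o(\sqrt n/\log p)$, and for a weighted estimator when $(s-p)\sqrt d=o(\sqrt n/\log p)$; see also \cite{koike}. These conditions restrict the total number of edges, and exclude even a chain graph with $p\ge\sqrt n$. The case $d=o(\sqrt n/\log p)$ is recorded as open in \cite{JvdG18}.

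Other estimators avoid the difficulty. Regression-based procedures are asymptotically normal in every entry under bounded eigenvalues and $d=o(\sqrt n/\log p)$, for Gaussian or sub-Gaussian vectors \cite{ren,JvdG17}. No estimator is $\sqrt n$-consistent over this class for $d$ of larger order than $\sqrt n/\log p$ when $p\ge d^\nu$, $\nu>2$ \cite{ren}. Non-convex penalties can also replace irrepresentability \cite{loh}. The known negative examples for the graphical Lasso \cite{meinshausen,heinavaara} concern recovery of the graph, and do not rule out accurate estimation or inference.

\subsection{Outline}

Section \ref{sec:setup} lists the assumptions. Section \ref{sec:main} gives a row-wise oracle inequality, the resulting normality theorem, and the matching negative results. Section \ref{sec:proofs} contains the proofs, and Appendix \ref{app} the probabilistic bounds.

\smallskip\noindent\textit{Notation.}
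For a matrix $B$, $B_i$ is the $i$-th column, $\|B\|_\infty$ the largest absolute entry and $\|B\|_{\op}$ the spectral norm. The largest absolute row and column sums are $\vertiii{B}_\infty$ and $\vertiii{B}_1$. For a set $\mathcal S$ of pairs, $B_{\mathcal S}$ agrees with $B$ on $\mathcal S$ and is zero elsewhere. We write $\lambda_0=\sqrt{\log p/n}$, $W=\hat\Sigma-\Sigma^*$ and $\Delta=\hat\Theta-\Theta^*$. Limits are taken as $n\to\infty$ with $p=p_n\to\infty$, and the model and the indices $i,j$ may depend on $n$. The positive constants $c,C$ do not depend on $n$ and may change from line to line.

\subsection{Model setup}\label{sec:setup}

We use the two tail conditions of \cite{JvdG15}, with a fixed constant $K$.

\begin{condition}[Sub-Gaussian coordinates]\label{C1}
$\E\exp\{(X^k)^2/(K^2\Sigma^*_{kk})\}\le2$ for all $k$.
\end{condition}
\begin{condition}[Sub-Gaussian vector]\label{C2}
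$\E\exp\{(v^TX)^2/K^2\}\le2$ whenever $\|v\|_2\le1$.
\end{condition}
\begin{assump}[Bounded eigenvalues]\label{eig}
The spectrum of $\Theta^*$ lies in $[1/L,L]$ for a fixed $L\ge1$.
\end{assump}

Put $\ell=1$ under Condition \ref{C2} and $\ell=\sqrt{\log(ed)}$ under Condition \ref{C1}. By Lemma \ref{tails} there is $A=A(K,L)\ge1$ such that, if $d\lambda_0\le1$, the event
\[
\mathcal T=\{\|W\|_\infty\le A\lambda_0,\ \|W\Theta^*\|_\infty\le A\ell\lambda_0\}
\]
has probability tending to one. With $\Gamma^*=\Sigma^*\otimes\Sigma^*$, define
\[
\kappa_{\Sigma^*}=\vertiii{\Sigma^*}_\infty,\qquad
\kappa_{\Gamma^*}=\vertiii{(\Gamma^*_{SS})^{-1}}_\infty,\qquad
\iota^*=\max_{e\in S^c}\|\Gamma^*_{eS}(\Gamma^*_{SS})^{-1}\|_1 .
\]
The irrepresentability condition is $\iota^*\le1-\alpha$ for some $\alpha>0$.

We shall use two local notions instead. Row $i$ is \emph{$\alpha$-dominant} if $\sum_{k\ne i}|\Theta^*_{ki}|\le(1-\alpha)\Theta^*_{ii}$. The \emph{local size} of the graph at $i$ is
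\[
\mathcal D_i=\sum_kd_k\,e^{-\mathrm{dist}(i,k)/L},
\]
where $\mathrm{dist}$ is the distance in the graph of $\Theta^*$ and $e^{-\infty}=0$.

\begin{example}\label{ex}
For chains, bands of fixed width and lattices of fixed dimension, $\mathcal D_i=O(1)$ whatever $p$ is. If the connected components have at most $d$ nodes, then $\mathcal D_i\le d^2$. For every graph, $\mathcal D_i\le\min\{s,\,2(s-p)+1\}$.
\end{example}

\section{Main results}\label{sec:main}

A positive definite matrix $\hat\Theta$ is the graphical Lasso if and only if it satisfies the Karush--Kuhn--Tucker (KKT) conditions
\begin{equation}\label{kkt}
\hat\Theta^{-1}=\hat\Sigma+\lambda\hat Z ,
\end{equation}
where $\hat Z$ has zero diagonal, $\|\hat Z\|_\infty\le1$, and $\hat Z_{ij}=\mathrm{sign}\,\hat\Theta_{ij}$ if $i\ne j$ and $\hat\Theta_{ij}\ne0$. Expanding the definition of $\hat T$ gives
\begin{equation}\label{dec}
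\hat T-\Theta^*=-\Theta^*W\Theta^*+\rem,\qquad
\rem=-\Delta W\Theta^*-\Theta^*W\Delta-\Delta\hat\Sigma\Delta .
\end{equation}
So $\rem_{ij}$ depends on $\Delta$ only through rows $i$ and $j$. We measure the error in row $i$ by
\[
q_i=\Delta_i^T\hat\Theta^{-1}\Delta_i+\lambda\|\Delta_i\|_1 .
\]

\begin{lemma}\label{oracle}
Let Assumption \ref{eig} hold. There are $c,C$ depending only on $L$ such that, if $\|W\|_\infty\le\lambda/2$ and $d\lambda\le c$, then
\[
\sum_iq_i\le C\lambda^2s\qquad\text{and}\qquad q_i\le C\lambda^2\mathcal D_i\quad\text{for every } i.
\]
If moreover row $i$ is $\alpha$-dominant and $\|W\|_\infty\le\alpha\lambda/4$, then $q_i\le C\lambda^2d_i$, where now $c,C$ also depend on $\alpha$.
\end{lemma}

The corresponding global bound in \cite[Theorem 1]{JvdG18} needs $s\lambda$ to be small. Here only $d\lambda$ has to be small.

Let $\sigma_{ij}^2=\mathrm{Var}(\Theta_i^{*T}X\,\Theta_j^{*T}X)$. We call a sequence of pairs $(i,j)$ \emph{regular} if $\rem_{ij}=o_{\mathbb P}(n^{-1/2})$.

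\begin{theorem}\label{pos}
Let Assumption \ref{eig} and either Condition \ref{C1} or Condition \ref{C2} hold. Suppose that $d=o(\sqrt n/\log p)$, and let $\lambda\asymp\lambda_0$ with $\lambda\ge2A\lambda_0$. For every regular pair with $1/\sigma_{ij}=O(1)$,
\begin{equation}\label{clt}
\sqrt n\,(\hat T_{ij}-\Theta^*_{ij})/\sigma_{ij}\rightsquigarrow\mathcal N(0,1).
\end{equation}
\begin{enumerate}[(i)]
\item For every positive sequence $t_n\to0$ there is a non-random set $\mathcal B$ of nodes with
\[
|\mathcal B|\le C\,\frac{\ell s\log p}{t_n\sqrt n}
\]
such that all pairs with $i,j\notin\mathcal B$ are regular.
\item A given pair $(i,j)$ is regular in each of the following cases, where $\alpha\in(0,1]$ is fixed.
\begin{enumerate}[(a)]
\item $\ell(\mathcal D_i+\mathcal D_j)=o(\sqrt n/\log p)$.
\item Rows $i$ and $j$ are $\alpha$-dominant and $\lambda\ge4A\lambda_0/\alpha$.
\item $\ell d=o(\sqrt n/\log p)$, and the law of $X$ is invariant under a transitive group of permutations of the coordinates.
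\item $\iota^*\le1-\alpha$, $\kappa_{\Sigma^*}+\kappa_{\Gamma^*}=O(1)$ and $\lambda\ge8A\lambda_0/\alpha$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Case (d) is the main theorem of \cite{JvdG15} with bounded constants, except that under Condition \ref{C1} the requirement on $d^{3/2}$ has become one on $d$. The other parts involve none of $\iota^*$, $\kappa_{\Sigma^*}$, $\kappa_{\Gamma^*}$. By Example \ref{ex}, case (a) covers all entries of chain, band and lattice models. Under Condition \ref{C2} it also weakens the condition $s\sqrt d=o(\sqrt n/\log p)$ of \cite{JvdG18} to $s-p=o(\sqrt n/\log p)$.

If $\ell d=o(\sqrt n/\log p)$, then $t_n$ in (i) can be chosen so that $|\mathcal B|=o(s/d)$. The pairs meeting $\mathcal B$ are then a vanishing fraction of all pairs, and also of $S$. In every part of the theorem the proof gives $\|\Delta_i\|_1+\|\Delta_j\|_1=o_{\mathbb P}(1)$. For Gaussian data we may therefore replace $\sigma^2_{ij}=\Theta^*_{ii}\Theta^*_{jj}+\Theta^{*2}_{ij}$ by its plug-in estimate. The average coverage of the resulting intervals, over $S$ or over all pairs, tends to the nominal level.

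The orders in (i) and (a) cannot be improved.

\begin{proposition}\label{blocks}
Let $d\to\infty$, $d\le p$, $\lambda\ge2A\lambda_0$ and $d\lambda\to0$. Put $v=(1,d^{-1/2},\dots,d^{-1/2})^T\in\mathbb R^d$. Let $X$ be Gaussian, with $\Theta^*$ the direct sum of $\lfloor p/d\rfloor$ blocks $I+vv^T$ and an identity matrix. With probability tending to one, $\rem_{hh}\le-cd^2\lambda^2$ at the first node $h$ of each block.
\end{proposition}

Here $\mathcal D_h\asymp d^2$ and $s\asymp pd$. For $\lambda\asymp\lambda_0$ and $d^2\asymp\sqrt n/\log p$, the number of irregular diagonal entries is therefore at least of order $s\log p/\sqrt n$.

These models have $\iota^*=0$ and growing degree, so they do not answer the question about irrepresentability. The next theorem does. In it the constants of \cite{JvdG15} are all bounded and only irrepresentability fails, by an arbitrarily small margin.

\begin{theorem}\label{neg}
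For every $\varepsilon\in(0,1/2]$ there are constants $A_0,C_0,c_0>0$ with the following property. Let $\lambda\ge A_0\lambda_0$, and let $M=M_n\to\infty$ satisfy $M\lambda^2\le1$ and $M^{1+\varepsilon}\le p$. For all large $n$ there is a Gaussian model with
\begin{equation}\label{class}
\max\{d,\kappa_{\Sigma^*},\kappa_{\Gamma^*}\}\le C_0,\qquad
\|\Theta^*-I\|_{\op}\le\varepsilon,\qquad \iota^*\le1+\varepsilon,
\end{equation}
and a non-random family of at least $p/(2M^{1+\varepsilon})$ disjoint edges, such that the following holds with probability tending to one. For each edge $\{h,h'\}$ of the family and all $i,j\in\{h,h'\}$,
\[
\rem_{ij}\le-c_0M\lambda^2,\qquad \hat\Theta_{ij}-\Theta^*_{ij}\ge c_0M\lambda^2-C_0\lambda .
\]
\end{theorem}

Suppose that $A_0\lambda_0\le\lambda=O(\lambda_0)$ and $\log p=o(\sqrt n)$. If $p\ge n^{(1+\varepsilon)/2}$, the choice $M=\sqrt n$ gives $\sqrt n(\hat T_{ij}-\Theta^*_{ij})\to-\infty$ in probability on at least $p/(2n^{(1+\varepsilon)/2})$ edges. Thus, for $p$ polynomial in $n$, Theorem \ref{pos}(i) is sharp up to an arbitrarily small power of $n$ even for bounded degree. If $p\ge n^{1+\varepsilon}$, the choice $M=\lambda^{-2}$ shows that both $\hat\Theta_{ij}$ and $\hat T_{ij}$ are inconsistent. Comparing with Theorem \ref{pos}(ii)(d), the value $\iota^*=1$ separates $\sqrt n$-normality from worst-case inconsistency.

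In spectral norm, no tuning repairs the estimator.

\begin{corollary}\label{alltuning}
There are Gaussian models with $p=n^2$ and bounded degree, satisfying Assumption \ref{eig}, and a constant $c>0$, such that with probability tending to one $\|\hat\Theta-\Theta^*\|_{\op}\ge c$ for all $\lambda>0$ simultaneously.
\end{corollary}

\begin{remark}
Multiplying $X$ by $\sigma$ replaces $\lambda$ by $\lambda/\sigma^2$, rescales the estimators and leaves $\iota^*$ unchanged. So $A_0$ can be made as small as we wish at the price of larger $L$ and $C_0$. Counterexamples therefore exist for every sequence $\lambda\asymp\lambda_0$.
\end{remark}

\begin{remark}
Theorem \ref{neg} is a worst-case statement with very large constants, and it does not suggest that such failures are common. It does separate the graphical Lasso from the nodewise Lasso, whose de-sparsified version is asymptotically normal in every entry of these models \cite{JvdG17}. We do not know whether the factor $\ell$ in Theorem \ref{pos} is needed under Condition \ref{C1}.
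\end{remark}

\section{Proofs}\label{sec:proofs}

We repeatedly use a consequence of \eqref{kkt} noted in \cite{witten,mazumder}. If the nodes are split into groups and $|\hat\Sigma_{ij}|\le\lambda$ between groups, then $\hat\Theta$ is the direct sum of the graphical Lassos of the groups.

\subsection{The upper bounds}

The next proof applies the cone argument for the Lasso \cite{hds} row by row, and then sums the rows with weights. Conjugation by exponential weights is the device of Combes and Thomas \cite{combes}.

\begin{proof}[Proof of Lemma \ref{oracle}]
Let $E=\hat\Theta^{-1}-\Sigma^*=W+\lambda\hat Z$, so that $\|E\|_\infty\le2\lambda$. Let $Q=\Delta\hat\Theta^{-1}\Delta\succeq0$. Since $\hat\Theta^{-1}\Delta=-E\Theta^*$,
\begin{equation}\label{ident}
Q=-\Delta E\Theta^*,\qquad Q\Sigma^*=-\Delta E .
\end{equation}
Put $b_i=\sum_{k\in S_i}|\Delta_{ki}|$. For $k\notin S_i$ we have $\hat Z_{ki}\Delta_{ki}=|\Delta_{ki}|$, and hence
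\begin{equation}\label{sub}
\Delta_i^T\hat Z_i\ge\|\Delta_i\|_1-2b_i .
\end{equation}

\noindent\underline{One row.} If $0<\theta\le1$ and $d\lambda\le\theta^2/(4L)$, then
\begin{equation}\label{row}
\lambda b_i\le\theta q_i+L\lambda^2d_i/(2\theta).
\end{equation}
This is clear if $b_i\le\theta\|\Delta_i\|_1$. Otherwise $\|\Delta_i\|_1\le\sqrt{d_i}\|\Delta_i\|_2/\theta$, so
\[
Q_{ii}\ge\|\Delta_i\|_2^2/L-2\lambda\|\Delta_i\|_1^2\ge\|\Delta_i\|_2^2/(2L).
\]
Then $\lambda b_i\le\lambda\sqrt{2Ld_iQ_{ii}}\le\theta Q_{ii}+L\lambda^2d_i/(2\theta)$.

\smallskip\noindent\underline{Weighted sums.} Put $c_1=1/(18L^3)$. Suppose that $D_w=\mathrm{diag}(w)$, $w\ge0$, satisfies
\begin{equation}\label{adm}
x^T\Sigma^*D_wx\ge c_1x^TD_wx\qquad\text{for all }x .
\end{equation}
By $Q\succeq0$, \eqref{ident} and \eqref{sub},
\[
c_1\sum_kw_kQ_{kk}\le\mathrm{tr}(Q\Sigma^*D_w)=-\sum_kw_k\Delta_k^TE_k\le\sum_kw_k\big(2\lambda b_k-\tfrac12\lambda\|\Delta_k\|_1\big).
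\]
Thus $c_1\sum_kw_kq_k\le2\lambda\sum_kw_kb_k$, and \eqref{row} with $\theta=c_1/4$ yields
\[
\sum_kw_kq_k\le8Lc_1^{-2}\lambda^2\sum_kw_kd_k .
\]
The choice $w\equiv1$ gives the first claim.

For the second claim we check \eqref{adm} for $w_k=e^{-\mathrm{dist}(i,k)/L}$. Since $\Sigma^*$ is block diagonal over the connected components, we may restrict to the component of $i$. Let $\Theta_+$ keep the entries $\Theta^*_{kl}$ with $\mathrm{dist}(i,k)=\mathrm{dist}(i,l)+1$. It consists of submatrices of $\Theta^*$ with disjoint rows and columns, so $\|\Theta_+\|_{\op}\le L$. With $\gamma=1/(2L)$,
\[
\Theta_w:=D_w^{-1/2}\Theta^*D_w^{1/2}=\Theta^*+(e^\gamma-1)\Theta_++(e^{-\gamma}-1)\Theta_+^T .
\]
Hence $\|\Theta_w\|_{\op}\le3L$, and for unit vectors $y$ we have $y^T\Theta_wy\ge1/L-2L(\cosh\gamma-1)\ge1/(2L)$. It follows that $x^T\Theta_w^{-1}x\ge c_1\|x\|_2^2$. This is \eqref{adm}, because $\Sigma^*D_w=D_w^{1/2}\Theta_w^{-1}D_w^{1/2}$.

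\smallskip\noindent\underline{Dominant rows.} By \eqref{ident},
\[
Q_{ii}=-\Delta_i^TW\Theta^*_i-\lambda\Theta^*_{ii}\Delta_i^T\hat Z_i-\lambda\sum_{k\ne i}\Theta^*_{ki}\Delta_i^T\hat Z_k .
\]
The first term is at most $\frac\alpha2\lambda\Theta^*_{ii}\|\Delta_i\|_1$ and the last at most $(1-\alpha)\lambda\Theta^*_{ii}\|\Delta_i\|_1$. With \eqref{sub} we get $Q_{ii}/\Theta^*_{ii}+\frac\alpha2\lambda\|\Delta_i\|_1\le2\lambda b_i$. So $\alpha q_i/(2L)\le2\lambda b_i$, and \eqref{row} with $\theta=\alpha/(8L)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
The limit \eqref{clt} follows from \eqref{dec} and Lemma \ref{tails}. We have $d\lambda\to0$, so Lemma \ref{oracle} applies on $\mathcal T$ for large $n$. By \eqref{kkt},
\[
\Delta_k^T\hat\Sigma\Delta_k\le\Delta_k^T\hat\Theta^{-1}\Delta_k+\lambda\|\Delta_k\|_1^2\le q_k+q_k^2/\lambda .
\]
H\"older's and the Cauchy--Schwarz inequalities in \eqref{dec} then give, on $\mathcal T$,
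\begin{equation}\label{rembound}
|\rem_{ij}|\le C\ell(q_i+q_j)+(q_i+q_j)^2/\lambda .
\end{equation}
As $\lambda\ge n^{-1/2}$, the pair is regular whenever $\ell(q_i+q_j)1_{\mathcal T}=o_{\mathbb P}(n^{-1/2})$.

(i) Let $\bar q_k=\E[q_k1_{\mathcal T}]$ and $\mathcal B=\{k:\ell\bar q_k>t_n/\sqrt n\}$. The bound $\sum_k\bar q_k\le C\lambda^2s$ gives the size of $\mathcal B$. Markov's inequality gives regularity outside $\mathcal B$.

(ii) Case (a) is immediate from Lemma \ref{oracle}. In case (b) we have $\|W\Theta^*_k\|_\infty\le2L\|W\|_\infty$ for $k\in\{i,j\}$. So \eqref{rembound} holds without $\ell$, and $q_i+q_j\le C\lambda^2d$. In case (c), permuting the coordinates permutes the $q_k$ and preserves $\mathcal T$. All $\bar q_k$ are therefore equal, and at most $C\lambda^2s/p\le C\lambda^2d$.

In case (d), Lemma \ref{rav} shows that on $\mathcal T$ the matrix $\Delta$ is supported on $S$ and $\|\Delta\|_\infty\le C\lambda$. Hence $|\Delta_i^T\hat\Sigma\Delta_j|\le C\lambda^2(d+d^2\lambda)$. The set $S_i$ is non-random, so the second moment bound in Lemma \ref{tails} gives
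\[
|\Delta_i^TW\Theta^*_j|\le C\lambda\sum_{k\in S_i}|(W\Theta^*)_{kj}|=O_{\mathbb P}(d\lambda\ell/\sqrt n)=O_{\mathbb P}(d\lambda^2).
\]
The same holds with $i$ and $j$ exchanged, so $\rem_{ij}=O_{\mathbb P}(d\lambda^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{blocks}]
The spectrum of $\Theta^*$ lies in $[1,3]$. On $\mathcal T$ the problem splits over the blocks, and we restrict all matrices to one block, with $h=1$. There $\|\Theta^*_j\|_1\le3\sqrt d\,v_j$ and $\|\Theta^*_1\|_1\ge\sqrt d$. Let $E=W+\lambda(\mathbf 1\mathbf 1^T-I)$ and $\tilde\Theta=(\Sigma^*+E)^{-1}$. Since $\|E\|_{\op}\le2d\lambda\to0$, the spectrum of $\tilde\Theta$ lies in $[1/2,4]$. The identity
\[
\tilde\Theta-\Theta^*=-\Theta^*E\Theta^*+\Theta^*E\tilde\Theta E\Theta^*
\]
gives $|\tilde\Theta_{ij}-\Theta^*_{ij}|\le Cd\lambda v_iv_j$. So all entries of $\tilde\Theta$ are positive, and $\tilde\Theta=\hat\Theta$ by \eqref{kkt}. Each entry of $E\Theta^*_1$ is at least $\lambda(\sqrt d-3)$, so $\|\Delta_1\|_2=\|\hat\Theta E\Theta^*_1\|_2\ge cd\lambda$. Finally $\hat\Sigma\succeq I/4$ on the block, and \eqref{dec} gives
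\[
\rem_{11}\le\sqrt d\,\lambda\|\Delta_1\|_2-\|\Delta_1\|_2^2/4\le-cd^2\lambda^2 .\qedhere
\]
\end{proof}

\subsection{A family of networks}

The idea behind Theorem \ref{neg} is as follows. By \eqref{kkt}, each selected edge shifts the fitted covariance by $\pm\lambda$. When irrepresentability fails, these shifts can force false edges, which cause shifts of their own. The shifts retain only the signs of the quantities that produced them, and a matrix of small spectral norm can have a sign pattern with a non-zero mean. We use this to multiply the number of false edges at a node by a large factor in each layer of a network.

Put $\eta=\varepsilon/2\le1/4$. Let $R\ge(132/\eta^2)^2$ be a power of $3$. Let $a=3^r$ be so large that
\begin{equation}\label{achoice}
3aR^2\le(a/R^4)^{1+\eta};
\end{equation}
in particular $R^4$ divides $a$. From now on $C$ depends only on $\varepsilon$. In particular it depends neither on the depth $k$ nor on the parameter $\delta$ introduced below.

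For $x\in\mathbb F_3^r$ and $\nu=(y,i)\in\mathbb F_3^r\times\mathbb F_3$, set $B_{x\nu}=-2$ if $x\cdot y+i=0$ and $B_{x\nu}=1$ otherwise. Then $B=-(F+\bar F)$, where $F_{x\nu}=\omega^{x\cdot y+i}$ and $\omega$ is a primitive cube root of unity. Since $F\bar F^T=3aI$,
\begin{equation}\label{Bprop}
\|B\|_{\op}\le2\sqrt{3a},\qquad\text{while}\qquad\sum_{i\in\mathbb F_3}\mathrm{sign}\,B_{x,(y,i)}=1\quad\text{for all }x,y.
\end{equation}

The nodes of a network are split into two halves $U$ and $V$. Each node is a \emph{base node} or a \emph{gate}. A gate $g$ puts weights $P_{gu}$ on certain base nodes $u$ in its own half, called its \emph{inputs} and \emph{outputs}. All other entries of $P$ are zero. A network also carries a list of \emph{cliques}, and signs $Z^0_{uv}$ on some pairs in $U\times V$. A copy of a network inherits all of this structure.

We define networks $\mathcal M_0,\mathcal N_0,\mathcal M_1,\mathcal N_1,\dots$ in turn. In $\mathcal M_k$ we distinguish sets $U_k\subset U$ and $V_k\subset V$ with $|U_k|=2aR^2$ and $Z^0=1$ on $U_k\times V_k$. The network $\mathcal M_0$ consists only of $2aR^2$ base nodes $U_0$ and one base node $V_0$. The pairs in $U_0\times V_0$, and all their later copies, are called \emph{seeds}.

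\smallskip\noindent\underline{Step 1: from $\mathcal M_k$ to $\mathcal N_k$.}
Take $3a$ disjoint copies of $\mathcal M_k$, indexed by $\nu\in\mathbb F_3^r\times\mathbb F_3$, with distinguished sets $U^\nu,V^\nu$. Add to $U$ a set $O=\mathbb F_3^r\times\{1,2\}$ of base nodes and, for each $\nu$, a set $G^\nu$ of $aR$ gates. A gate $g\in G^\nu$ has inputs $U^\nu$ and outputs $O$, with
\[
P_{gu}=\frac{1+\eta}{2aR^2}\quad(u\in U^\nu),\qquad
P_{g,(x,e)}=-\frac{8B_{x\nu}}{\eta aR}\quad((x,e)\in O).
\]
For each $v\in V^\nu$, add the clique $U^\nu\cup G^\nu\cup O\cup\{v\}$, and put $Z^0_{gv}=1$ for $g\in G^\nu$ and $Z^0_{(x,e),v}=\mathrm{sign}\,B_{x\nu}$.

\smallskip\noindent\underline{Step 2: from $\mathcal N_k$ to $\mathcal M_{k+1}$.}
Split $\mathbb F_3^r$ into classes of size $R^4$. Each class and each node of $V_k$ determine a \emph{group} $J$ in $\mathcal N_k$: the $3R^4$ copies of that node with index $(y,i)$, where $y$ is in the class and $i\in\mathbb F_3$. The groups partition $\bigcup_\nu V^\nu$, and by \eqref{Bprop},
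\begin{equation}\label{mean}
\sum_{v\in J}Z^0_{uv}=R^4\qquad(u\in O).
\end{equation}
Now take $R^2$ disjoint copies of $\mathcal N_k$. For each group $J$, add to $V$ one base node $v_J$, shared by all the copies. For each group $J$ and each copy, add to $V$ a set $G$ of $R^3$ gates with inputs $J$ in that copy and the single output $v_J$:
\[
P_{gv}=\frac{1+\eta}{R^4}\quad(v\in J),\qquad P_{gv_J}=-\frac8{\eta R^3}.
\]
With $J$ and $O$ taken in that copy, add the clique $J\cup G\cup\{v_J\}\cup O$ and put $Z^0=1$ on $O\times(G\cup\{v_J\})$. Let $U_{k+1}$ be the union of the $R^2$ copies of $O$, and let $V_{k+1}$ be the set of the nodes $v_J$.

\smallskip
We work with $\mathcal N_k$. Let $\bar S$ be the set of ordered pairs, including the diagonal, that lie in a common clique; we call such nodes \emph{adjacent}. The signs $Z^0$ are defined exactly on $\bar S\cap(U\times V)$, and we put $Z^0=0$ elsewhere. Let $S^\circ$ consist of the pairs in $\bar S$ that lie within one half, together with the seeds and their transposes. The true support will be $S^\circ$, and $\bar S$ will contain the estimated support.

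The nodes of the last set $O$ are the \emph{hubs}. Each hub is adjacent to exactly
\[
N=N_k=3a(a/R^4)^k
\]
nodes of $V$. The following facts are read off from the construction.
\begin{enumerate}[(F1)]
\item Each node has at most $C$ neighbours in its own half. A node of $U$ has at most $2N$ neighbours in $V$, and lies in at most one seed.
\item The neighbours in $U$ of $v\in V^\nu$ are $U^\nu\cup G^\nu\cup O$, and those of a gate of $V$ are one set $O$. So each node of $V$ has at most $C$ neighbours in $U$, and they are mutually adjacent.
\item We have $|\mathcal N_{k+1}|\le3aR^2|\mathcal N_k|+CN_{k+1}$. By \eqref{achoice}, $|\mathcal N_k|\le C(3aR^2)^k\le CN_k^{1+\eta}$.
\item We have $P^2=0$, $\vertiii P_\infty\le4$, $\vertiii P_1\le C$ and $\|P\|_{\op}\le\eta/3$.
\end{enumerate}
To see the last bound, note that the input weights form blocks with disjoint rows and columns, and so do the output weights. The input blocks have norm at most $4/\sqrt R$. The output blocks have norm $8\sqrt{2aR}\,\|B\|_{\op}/(\eta aR)\le40/(\eta\sqrt R)$ in Step 1, and $8/(\eta\sqrt R)$ in Step 2. Finally, $44/(\eta\sqrt R)\le\eta/3$.

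Define the mutually inverse matrices
\[
\Sigma^0=(I+P)(I+P)^T=\Sigma_U\oplus\Sigma_V,\qquad
\Theta^0=(I-P)^T(I-P)=\Theta_U\oplus\Theta_V .
\]
This is a two-layer linear model, a form also used in \cite{heinavaara}. By (F4), both matrices have $\vertiii{\cdot}_\infty\le C$, and $\|\Theta^0-I\|_{\op}\le\eta$. Also, $\Theta^0$ is supported on $S^\circ$.

Let $\mathcal S$ be $\bar S$ or $S^\circ$. For a matrix $\zeta$ supported on $\mathcal S$, let $\mathcal G(\zeta)$ be the unique matrix supported on $\mathcal S$ such that $\mathcal E(\zeta):=\Sigma^0\mathcal G(\zeta)\Sigma^0$ equals $\zeta$ on $\mathcal S$. With $\Gamma^0=\Sigma^0\otimes\Sigma^0$, the map $\mathcal G$ is $(\Gamma^0_{\mathcal S\mathcal S})^{-1}$, and off $\mathcal S$ the map $\mathcal E$ is $\Gamma^0_{\mathcal S^c\mathcal S}(\Gamma^0_{\mathcal S\mathcal S})^{-1}$. Both maps preserve symmetry and act separately on the four blocks determined by $U$ and $V$.

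\begin{lemma}\label{linear}
There is $\kappa$, depending only on $\varepsilon$, such that the following hold when $\|\zeta\|_\infty\le1$.
\begin{enumerate}[(i)]
\item $\|\mathcal G(\zeta)\|_\infty\le\kappa$.
\item Off $\mathcal S$, the entries of $\mathcal E(\zeta)$ are bounded in modulus by $1/2$ if $\mathcal S=\bar S$, and by $1+\eta$ if $\mathcal S=S^\circ$.
\item For $\mathcal S=\bar S$, let $D^0$ be the $U\times V$ block of $-\mathcal G(Z^0)$. Then $Z^0_{uv}D^0_{uv}\ge\eta/2$ on all pairs of $\bar S\cap(U\times V)$ that are not seeds. The hubs $(x,1)$ and $(x,2)$ have the same row in $D^0$, and it has $N$ entries of modulus at least $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A clique that contains a gate contains its inputs and outputs. Hence
\begin{equation}\label{closed}
(g,j)\in\mathcal S\ \text{ and }\ P_{gu}\ne0\quad\Longrightarrow\quad(u,j)\in\mathcal S .
\end{equation}
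Put $Y=[(I-P)\zeta(I-P)^T]_{\mathcal S}$. By \eqref{closed}, the matrix $(I-P)^TY(I-P)$ is supported on $\mathcal S$. Also by \eqref{closed}, the entries on $\mathcal S$ of $(I+P)Y'(I+P)^T$ depend only on $Y'_{\mathcal S}$, for any $Y'$. So $(I+P)Y(I+P)^T$ equals $\zeta$ on $\mathcal S$. We conclude that
\begin{equation}\label{explicit}
\mathcal G(\zeta)=(I-P)^TY(I-P),\qquad\mathcal E(\zeta)=(I+P)Y(I+P)^T .
\end{equation}
Now (i) follows from (F4).

(ii) Put $\beta=34/(\eta R)$, so that $\beta\le\min\{\eta/2,1/36\}$. The outputs of any gate have total absolute weight at most $32/(\eta R)$. We claim that for a gate $g$ and a node $j$ not adjacent to it,
\begin{equation}\label{weak}
\sum_{u:\,(u,j)\in\bar S}|P_{gu}|\le\beta .
\end{equation}

Let $g$ come from Step 1. If its inputs are a copy of $U_0$, they have no neighbours other than those of $g$. Otherwise the inputs are spread evenly over $R^2$ disjoint copies of the preceding network. A neighbour of an input that is not adjacent to $g$ lies in the copy of that input, or is a gate attached to that copy in Step 2. So $j$ is adjacent to inputs from at most one copy, and these have total weight $(1+\eta)/R^2$.

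Let $g$ come from Step 2. Its inputs have distinct indices $\nu$. A neighbour of the input with index $\nu$ that is not adjacent to $g$ lies in the copy with index $\nu$, or in $G^\nu$. So $j$ is adjacent to at most one input. Adding the weight of the outputs proves \eqref{weak} in both cases.

Let $\mathcal S=\bar S$ and write $\mathcal E=\mathcal E(\zeta)$. Since $(I-P)\mathcal E(I-P)^T=Y$, for $(i,j)\notin\bar S$ we have
\[
\mathcal E_{ij}=\sum_uP_{iu}\mathcal E_{uj}+\sum_vP_{jv}\mathcal E_{iv}-\sum_{u,v}P_{iu}P_{jv}\mathcal E_{uv}.
\]
For two base nodes this is zero. For a gate and a base node it is therefore at most $\beta$ in modulus, by \eqref{weak}. For two gates, split the first sum according to whether $u$ is adjacent to $j$; this bounds it by $\beta+4\beta$. The second sum is treated in the same way. Split the third according to whether $v$ is adjacent to $i$; this bounds it by $4\beta+4\beta$. The total is $18\beta\le1/2$.

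For $\mathcal S=S^\circ$, the blocks $U\times U$ and $V\times V$ are as before. In the block $U\times V$ the matrix $\zeta$ is supported on seeds, so $Y=\zeta$ there. By (F1), this block of $\zeta(I+P)^T$ has entries of modulus at most $1$. Its non-zero rows belong to seeds, and such nodes are never outputs. The inputs of a gate of $U$ have total weight $1+\eta$, so \eqref{explicit} gives the bound. The block $V\times U$ follows by transposition.

(iii) Take $\zeta=Z^0$. No gate of $U$ is adjacent to a gate of $V$. Consider a pair in $\bar S\cap(U\times V)$ that contains a gate. The sign of the pair is $1$. The inputs of the gate contribute exactly $1+\eta$, by the definition of $Z^0$ in Step 1 and by \eqref{mean} in Step 2. The outputs contribute at most $\beta\le\eta/2$ in modulus. Thus the entry of $Y$ lies in $[-3\eta/2,-\eta/2]$. By \eqref{explicit}, the entry of $D^0$ is its negative.

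For two adjacent base nodes, \eqref{explicit} gives
\[
D^0_{uv}=-Z^0_{uv}+\sum_gP_{gu}Y_{gv}+\sum_gY_{ug}P_{gv}.
\]
If the pair is not a seed, there are two cases, and (F2) identifies the gates that contribute.
\begin{itemize}
\item Let $u=(x,e)\in O$ and $v\in V^\nu$. The first sum runs over $G^\nu$ and equals $(8/\eta)|Y_{gv}|B_{x\nu}$. It has sign $Z^0_{uv}$ and modulus at least $4$. The second sum has at most $R^3$ terms, in which $v$ is an input. Its modulus is at most $\frac32\eta(1+\eta)/R\le1$.
\item Let $u\in U^\nu$ and $v\in V^\nu$. The second sum runs over the $R^3$ gates with output $v$ that are adjacent to $u$, and is at least $4$. The first sum runs over $G^\nu$, where $u$ is an input, and has modulus at most $1$.
\end{itemize}
In both cases $Z^0_{uv}D^0_{uv}\ge2$. For a hub the second sum is empty, and the remaining terms do not depend on $e$.
\end{proof}

\subsection{The graphical Lasso on a network}

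Let $\delta>0$ be small, and let $H_0$ be the $U\times V$ matrix equal to $\delta$ on the seeds and zero elsewhere. For a symmetric matrix $D$ supported on $\bar S$, put $H=H_0+D_{UV}$ and
\[
\Phi(D)=\begin{pmatrix}\Theta_U+D_{UU}+H\Sigma_VH^T&H\\H^T&\Theta_V+D_{VV}\end{pmatrix}.
\]
The term $H\Sigma_VH^T$ absorbs the second-order effect of the long rows of $H$. If $P_V$ is the $V\times V$ block of $P$, then $H(I+P_V)$ is supported on $\bar S$ by \eqref{closed}. By (F2), so is $H\Sigma_VH^T$, and hence so is $\Phi(D)$. In particular $\Theta^\circ:=\Phi(0)$ is supported on $S^\circ$. Let $\Sigma^\circ=(\Theta^\circ)^{-1}$.

The next proof is a primal--dual witness argument using Brouwer's theorem, as in \cite{ravikumar}, but applied to the false support $\bar S$.

\begin{lemma}\label{solve}
Let $\delta$ be sufficiently small, depending only on $\varepsilon$. Suppose that $N\lambda^2\le\delta^4$ and $\|\hat\Sigma-\Sigma^\circ\|_\infty\le\delta\lambda$. Then $\hat\Theta=\Phi(D)$ for a symmetric $D$ supported on $\bar S$ with
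\[
\|D\|_\infty\le2\kappa\lambda,\qquad\|D_{UV}-\lambda D^0\|_\infty\le C\delta\lambda .
\]
\end{lemma}

\begin{proof}
Note that $\lambda\le\delta^2$. Let $\mathcal K$ be the set of symmetric $D$ supported on $\bar S$ with $\|D\|_\infty\le2\kappa\lambda$.

\smallskip\noindent\underline{Linearization.} We show that for $D\in\mathcal K$ the matrix $\Phi(D)$ is positive definite and
\begin{equation}\label{lin}
\|\Phi(D)^{-1}-\Sigma^\circ+\Sigma^0D\Sigma^0\|_\infty\le C\delta\lambda .
\end{equation}
By (F1) and (F2), the matrices $D_{UU}$, $D_{VV}$ and $D_{UV}$ have $\vertiii{\cdot}_1\le C\lambda$. Moreover $\vertiii H_1\le C\delta$ and $\vertiii H_\infty\le C(\delta+N\lambda)$, and every row of $H$ has Euclidean norm at most $C(\delta+\sqrt N\lambda)\le C\delta$.

The Neumann series shows that $\Omega=(\Theta_V+D_{VV})^{-1}$ is positive definite, with
\begin{equation}\label{omega}
\vertiii{\Omega-\Sigma_V}_1\le C\lambda,\qquad
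\|\Omega-\Sigma_V+\Sigma_VD_{VV}\Sigma_V\|_\infty\le C\lambda^2 .
\end{equation}
The Schur complement of the lower block of $\Phi(D)$ is
\[
\Psi=\Theta_U+D_{UU}+H(\Sigma_V-\Omega)H^T .
\]
By the Cauchy--Schwarz inequality, the last term has entries of modulus at most $C\delta^2\lambda$. Its absolute row sums are at most $C(\delta+N\lambda)\lambda\delta\le C\delta$. Thus $\Psi'=\Psi-\Theta_U$ satisfies $\|\Psi'\|_\infty\le C\lambda$ and $\vertiii{\Psi'}_1\le C\delta$. So $\Psi\succ0$, $\vertiii{\Psi^{-1}}_1\le C$ and $\Phi(D)\succ0$. The identity
$\Psi^{-1}=\Sigma_U-\Sigma_U\Psi'\Sigma_U+\Sigma_U\Psi'\Psi^{-1}\Psi'\Sigma_U$ gives
\begin{equation}\label{psi}
\|\Psi^{-1}-\Sigma_U+\Sigma_UD_{UU}\Sigma_U\|_\infty\le C\delta\lambda,\qquad
\|\Psi^{-1}-\Sigma_U\|_\infty\le C\lambda .
\end{equation}

Put $\Lambda=\Psi^{-1}H\Omega$ and $\Lambda_0=\Sigma_UH_0\Sigma_V$. Block inversion gives
\[
\Phi(D)^{-1}=\begin{pmatrix}\Psi^{-1}&-\Lambda\\-\Lambda^T&\Omega+\Omega H^T\Lambda\end{pmatrix},\qquad
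\Sigma^\circ=\begin{pmatrix}\Sigma_U&-\Lambda_0\\-\Lambda_0^T&\Sigma_V+\Sigma_VH_0^T\Lambda_0\end{pmatrix}.
\]
The upper left block of \eqref{lin} is \eqref{psi}. For the off-diagonal blocks, write
\[
\Lambda-\Lambda_0-\Sigma_UD_{UV}\Sigma_V=(\Psi^{-1}-\Sigma_U)H\Omega+\Sigma_UH(\Omega-\Sigma_V).
\]
The entries of the two terms are bounded by $C\lambda\vertiii{H\Omega}_1$ and by $C\|H\|_\infty\vertiii{\Omega-\Sigma_V}_1$, hence by $C\delta\lambda$. In particular $\|\Lambda-\Lambda_0\|_\infty\le C\lambda$. For the lower right block, write
\[
\Omega H^T\Lambda-\Sigma_VH_0^T\Lambda_0=\Omega H^T(\Lambda-\Lambda_0)+(\Omega H^T-\Sigma_VH_0^T)\Lambda_0 .
\]
Here $\vertiii{\Omega H^T}_\infty\le C\delta$, $\vertiii{\Omega H^T-\Sigma_VH_0^T}_\infty\le C\lambda$ and $\|\Lambda_0\|_\infty\le C\delta$. So the entries are at most $C\delta\lambda$ in modulus. With \eqref{omega} this proves \eqref{lin}.

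\smallskip\noindent\underline{Fixed point.} For $D\in\mathcal K$, put $\xi(D)=\Phi(D)^{-1}-\hat\Sigma+\Sigma^0D\Sigma^0$. By \eqref{lin}, $\|\xi(D)\|_\infty\le C\delta\lambda$. Define a symmetric matrix $\zeta(D)$ supported on $\bar S$ as follows. It equals $Z^0$ on $U\times V$ and zero on the diagonal. On the other pairs of $\bar S$ within one half,
\[
\zeta(D)_{ij}=\pi\big((\Phi(D)^{-1}-\hat\Sigma)_{ij}/\lambda+\Phi(D)_{ij}\big),
\]
where $\pi$ is the projection onto $[-1,1]$. The map
\[
D\mapsto\mathcal G\big(\xi(D)_{\bar S}-\lambda\zeta(D)\big)
\]
is continuous, and by Lemma \ref{linear}(i) it sends $\mathcal K$ into itself when $C\delta\le1$. Let $D$ be a fixed point, and write $\Phi,\xi,\zeta$ for the values at $D$. Then $\|D_{UV}-\lambda D^0\|_\infty\le C\delta\lambda$, and
\[
\Phi^{-1}-\hat\Sigma=\xi-\mathcal E(\xi_{\bar S}-\lambda\zeta).
\]

It remains to check \eqref{kkt}. Off $\bar S$ we have $\Phi=0$, and the right-hand side is at most $(1/2+C\delta)\lambda<\lambda$ in modulus by Lemma \ref{linear}(ii). On $\bar S$ the right-hand side equals $\lambda\zeta$. For off-diagonal pairs of $\bar S$ within one half we thus have $\zeta_{ij}=\pi(\zeta_{ij}+\Phi_{ij})$, which forces $\zeta_{ij}=\mathrm{sign}\,\Phi_{ij}$ when $\Phi_{ij}\ne0$. On a seed, $H_{uv}\ge\delta-2\kappa\lambda>0$ and $\zeta_{uv}=1$. On the other pairs of $\bar S\cap(U\times V)$, Lemma \ref{linear}(iii) gives $\zeta_{uv}H_{uv}\ge(\eta/2-C\delta)\lambda>0$. So $\Phi$ satisfies \eqref{kkt}.
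\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
Fix $\delta$ small enough for Lemma \ref{solve} and for the estimates below. Let $k$ be the largest integer with $N=N_k\le\delta^4M$. Then $N\ge\delta^4MR^4/a$ and $N\lambda^2\le\delta^4$. By (F3), $|\mathcal N_k|\le M^{1+\varepsilon}$ for large $n$.

Add $\rho\in(0,\delta\lambda]$ to every entry of $\Theta^\circ$ on $S^\circ$. Choose $\rho$ so small that the support becomes exactly $S^\circ$ and the inverse changes by at most $\delta\lambda/2$ in each entry. Let $\Theta^*$ be the direct sum of $\lfloor p/|\mathcal N_k|\rfloor$ copies of this matrix and an identity matrix. From each copy select the edge joining two hubs $h=(x,1)$ and $h'=(x,2)$.

\smallskip\noindent\underline{The model.} The degree is bounded by (F1) and (F2). On each copy $\vertiii{\Theta^*-\Theta^0}_\infty\le C\delta$, and therefore $\vertiii{\Sigma^*-\Sigma^0}_\infty\le C\delta$ and $\vertiii{\Gamma^*-\Gamma^0}_\infty\le C\delta$. Lemma \ref{linear}(i),(ii) for $S^\circ$ and the Neumann series give $\kappa_{\Gamma^*}\le2\kappa$ and $\iota^*\le1+\eta+C\delta$ on each copy. These bounds pass to the direct sum, because $\Gamma^*_{SS}$ is block diagonal and $\Gamma^*_{eS}=0$ for a pair $e$ joining two summands. Also $\|\Theta^*-I\|_{\op}\le\eta+C\delta$. This proves \eqref{class}.

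\smallskip\noindent\underline{The event.} Take $A_0=2A/\delta$, with $A$ the constant for Gaussian data and $L=2$. On $\mathcal T$ the problem splits over the summands, and Lemma \ref{solve} applies to each copy. The hubs $h,h'$ have the same set $\mathcal J$ of neighbours. It is non-random, and $|\mathcal J|\le N+C\le C/\lambda^2=o(n)$.

The singular values of an $n\times m$ standard Gaussian matrix lie within $\sqrt m+t$ of $\sqrt n$ with probability at least $1-2e^{-t^2/2}$ \cite[Theorem II.13]{davidson}. The spectrum of $\Sigma^*$ lies in $[2/3,2]$, so that of $\hat\Sigma_{\mathcal J\mathcal J}$ lies in $[1/2,3]$ with probability at least $1-2e^{-cn}$. Since $\lambda\to0$ forces $\log p=o(n)$, this holds for all copies at once with probability tending to one. We work on the intersection of this event with $\mathcal T$.

\smallskip\noindent\underline{The error.} Let $z$ be $\lambda$ times the common row of $h$ and $h'$ in $D^0$, extended by zero. Then $\|z\|_2^2\ge4N\lambda^2$. Let $i\in\{h,h'\}$. The vector $\Delta_i$ is supported on $\mathcal J$, and row $i$ of $H_0$ vanishes. On $V$, the vector $\Delta_i$ is row $i$ of $H$, which is within $C\delta\|z\|_2$ of $z$ in Euclidean norm. On $U$ it has at most $C$ non-zero entries, equal to
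\[
\Delta_{ij}=D_{ij}+(H\Sigma_VH^T)_{ij}-\rho .
\]
All rows of $H$ have norm at most $C\delta$, so these entries are at most $C\lambda+C\delta\|z\|_2$ in modulus. Since $N\to\infty$, we obtain $\|\Delta_i-z\|_2\le C\delta\|z\|_2$ for large $n$.

For $i,j\in\{h,h'\}$, the last display and $\Sigma_V\succeq I/2$ give
\[
\Delta_{ij}\ge(\tfrac12-C\delta)\|z\|_2^2-C\lambda\ge N\lambda^2-C\lambda .
\]
Moreover $\Delta_i^T\hat\Sigma\Delta_j\ge(\frac12-C\delta)\|z\|_2^2$, while
\[
|\Delta_i^TW\Theta^*_j|\le\sqrt{|\mathcal J|}\,\|\Delta_i\|_2\,\delta\lambda\le C\delta\|z\|_2^2 .
\]
By \eqref{dec}, $\rem_{ij}\le-\|z\|_2^2/4\le-N\lambda^2$. The theorem follows with $c_0=\delta^4R^4/a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{alltuning}]
Take $\varepsilon=1/2$, fix $\delta$ as above, and put $\sigma=\delta/(2A)$. Let $\Theta^*$ be the direct sum of the matrices $\sigma^{-2}\Theta^\circ$ of all networks with $N_k\le n$, and an identity matrix. By (F3) the networks have $O(n^{5/4})$ nodes in total, so the identity block has size at least $p/2$. The events used below do not depend on $\lambda$.

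Suppose $\lambda<\lambda_0/2$, and fix a node $i$ of the identity block. Given the observations of $X^i$, the entries $\hat\Sigma_{ij}$ for the other nodes $j$ of that block are independent $\mathcal N(0,\hat\Sigma_{ii}/n)$, and $\hat\Sigma_{ii}\to1$ in probability. So with probability tending to one, at least $p^{0.58}$ of them exceed $0.9\lambda_0$. Then \eqref{kkt} gives $\|\hat\Theta^{-1}\|_{\op}^2\ge0.16\,n^{1.16}\lambda_0^2\to\infty$. The smallest eigenvalue of $\hat\Theta$ thus tends to zero, and $\|\Delta\|_{\op}\ge c$.

Suppose $\lambda\ge\lambda_0/2$. Apply Lemma \ref{tails} to the variables before scaling by $\sigma$. With probability tending to one, $|W_{ij}|\le A\sigma\lambda_0\le\delta\lambda$ whenever $i$ lies in a network, and $|W_{ij}|\le A\sigma^2\lambda_0$ whenever $j$ does too. Hence the networks split off. On each of them $\sigma^2\hat\Theta$ is the graphical Lasso for $\sigma^{-2}\hat\Sigma$ with penalty $\lambda'=\lambda/\sigma^2$, and $\|\sigma^{-2}\hat\Sigma-\Sigma^\circ\|_\infty\le\delta\lambda'$.

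If $N_0\lambda'^2\le\delta^4$, take the largest $k$ with $N_k\lambda'^2\le\delta^4$. Then $N_k\le n$ and $N_k\lambda'^2\ge c$. By Lemmas \ref{linear}(iii) and \ref{solve}, a hub row of $\sigma^2\Delta$ has $N_k$ entries of modulus at least $\lambda'$. So $\|\Delta\|_{\op}\ge c$.

Otherwise $\lambda\ge c$. At a seed $(u,v)$, either $\hat\Theta_{uv}=0$, or $|(\hat\Theta^{-1}-\Sigma^*)_{uv}|\ge(1-\delta)\lambda$ by \eqref{kkt}. In the first case $|\Delta_{uv}|=\delta/\sigma^2$. In the second case we use that $\|\hat\Theta^{-1}-\Sigma^*\|_{\op}\le2L^2\|\Delta\|_{\op}$ when $\|\Delta\|_{\op}\le1/(2L)$. Both cases give $\|\Delta\|_{\op}\ge c$.
\end{proof}

\appendix
\section{Tail bounds and rates of convergence}\label{app}

\begin{lemma}\label{tails}
Let Assumption \ref{eig} and either Condition \ref{C1} or Condition \ref{C2} hold, and let $d\lambda_0\le1$. For a suitable $A=A(K,L)$ we have $\mathbb P(\mathcal T)\ge1-4/p$. Also $\E(W\Theta^*)_{kj}^2\le C\ell^2/n$ for all $k,j$. If $d=o(\sqrt n/\log p)$ and $1/\sigma_{ij}=O(1)$, then $\sqrt n(\Theta^*W\Theta^*)_{ij}/\sigma_{ij}\rightsquigarrow\mathcal N(0,1)$.
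\end{lemma}

\begin{proof}
Write $\|\cdot\|_{L^m}$ for the $m$-th moment norm and put $Y_j=\Theta_j^{*T}X$. Then $\E Y_j^2\le L$ and $\|X^k\|_{L^m}\le C\sqrt m$. Since $\|\Theta^*_j\|_1\le L\sqrt d$, also $\|Y_j\|_{L^m}\le C\sqrt{dm}$.

We use Bernstein's inequality \cite[Lemma 14.9]{hds} in the following form. If $\E|\xi|^m\le m!\,vb^{m-2}$ for all $m\ge2$, then an average of $n$ independent copies of $\xi$ is within $C(\sqrt{vt/n}+bt/n)$ of $\E\xi$ with probability at least $1-2e^{-t}$. For $\xi=X^kX^j$ we may take $v,b\le C$. The same is true for $\xi=X^kY_j$ under Condition \ref{C2}.

Under Condition \ref{C1}, put $\tau=2\log(ed)$ and $\tau'=\tau/(\tau-1)$. Interpolation gives
\[
\|Y_j\|_{L^{2\tau'}}\le\|Y_j\|_{L^2}^{1-2/\tau}\|Y_j\|_{L^4}^{2/\tau}\le Cd^{1/\tau}\le C .
\]
By H\"older's inequality,
\[
\E|X^kY_j|^m\le\|Y_j\|_{L^{2\tau'}}^2\|X^k\|_{L^{2m\tau}}^m\|Y_j\|_{L^{2m\tau}}^{m-2}\le m!\,C\tau\,(C\tau\sqrt d)^{m-2}.
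\]
The case $m=2$ is the second moment bound. For $t=3\log p$ the deviation is at most $C\ell\lambda_0(1+\sqrt{\tau d}\,\lambda_0)$, and $\sqrt{\tau d}\,\lambda_0\le\sqrt2\,d\lambda_0\le\sqrt2$. A union bound gives the claim on $\mathcal T$.

Finally, $(\Theta^*W\Theta^*)_{ij}$ is an average of $n$ independent copies of $\xi=Y_iY_j-\Theta^*_{ij}$, and $\|\xi\|_{L^m}\le Cdm$. For fixed $u>0$ and $m=\lceil\log p\rceil$,
\[
\E\big[\xi^21\{|\xi|>u\sigma_{ij}\sqrt n\}\big]\le(Cd\log p)^2\Big(\frac{Cd\log p}{u\sqrt n}\Big)^m\to0,
\]
because $d\le p$ and the last ratio tends to zero. This is Lindeberg's condition.
\end{proof}

The last lemma is the deterministic content of \cite[Theorem 1]{ravikumar}; see also \cite[Lemma 9]{JvdG15}. It is used only for Theorem \ref{pos}(ii)(d).

\begin{lemma}\label{rav}
Suppose that $\iota^*\le1-\alpha$ and $\|W\|_\infty\le\alpha\lambda/8$, and that $d\lambda$ is smaller than a positive constant depending only on $\alpha$ and on upper bounds for $\kappa_{\Sigma^*}$ and $\kappa_{\Gamma^*}$. Then $\hat\Theta$ is supported on $S$ and $\|\hat\Theta-\Theta^*\|_\infty\le2(1+\alpha/8)\kappa_{\Gamma^*}\lambda$.
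\end{lemma}

\end{document}
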